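\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{question}{Question}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\G}{\mathcal G}
\newcommand{\B}{\mathcal B}
\newcommand{\T}{\mathcal T}
\newcommand{\e}{\mathrm e}
\newcommand{\ii}{\mathrm i}

\title{On the number of directions of instability\\ in Gabor phase retrieval}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\emph{Gabor phase retrieval} asks for a signal given the magnitudes of its Gabor transform. The problem is unstable in $L^2$, and lattice samples do not determine its solution. We show that, for \emph{every} signal, both failures are confined to a sparse set of directions. If the magnitudes are supplemented by one suitably chosen value of the transform in each time-frequency cube of side $r$, then recovery is Lipschitz stable in $L^2$ with constant $\e^{Cr^2}$. This holds in every dimension, with no assumption on the signal, and it suffices to know the magnitudes on a lattice of step comparable to $1/r$. The result is sharp: for signals on $\R^d$ sampled at step $a$, the largest possible number of directions with condition number above $\kappa$, per unit time-frequency volume, is of order $\max\{(\log\kappa)^{-d},a^{2d}\}$.
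\end{abstract}

\section{Introduction}

In a \emph{phase retrieval} problem, an object has to be recovered from the absolute values of linear measurements. In ptychography and in audio processing, these measurements are values of a short-time Fourier transform,
\[
 \mathcal V_\psi f(x,\omega):=\int_{\R^d}f(t)\overline{\psi(t-x)}\,\e^{-2\pi\ii t\cdot\omega}\,\mathrm dt,\qquad f\in L^2(\R^d).
\]
For the Gaussian window $\varphi(t)=2^{d/4}\e^{-\pi|t|^2}$ we write $\G f:=\mathcal V_\varphi f$ and speak of \emph{Gabor phase retrieval}. The function $|\G f|$ determines $f$ up to a constant phase. Two lines of earlier work show how fragile this fact is.

\begin{itemize}
\item \emph{Stability fails.} Recovery is not uniformly stable \cite{CCD,AG17}, two distant Gaussians produce exponentially large stability constants \cite{AG21}, and the local Lipschitz constant is infinite on a dense set of signals \cite{APTW}. The multi-component approach of \cite{ADGY} therefore allows one unknown phase for each component of the spectrogram. Grohs and Rathmair \cite{GR19,GR22} bound the Lipschitz constant by the Cheeger or Poincar\'e constant of a component, measuring the data in a weighted Sobolev norm (see also \cite{APTW,FG}). These bounds depend on the signal and may be infinite. In the natural $L^2$ norm, there are H\"older estimates under a connectivity condition \cite{GRL2}, and Lipschitz stability has recently been proved at finite sums of Hermite functions \cite{BDPRT}.

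\item \emph{Uniqueness from lattice samples fails} \cite{AW,GL}, and it does so on a dense set of signals \cite{ABSW}. Certain irregular separated sets do give uniqueness \cite{DGLT}, and fine lattices allow approximate recovery of signals with a connected spectrogram \cite{JR}.
\end{itemize}

Alaifari, Bartolucci, Steinerberger and Wellershoff \cite{ABSW} showed that a bound on the local Lipschitz constant on large balls does not restore uniqueness from samples. They also argued, heuristically and by examples, that the directions of instability tend to be few and correspond to small eigenvalues of a weighted Laplacian. This suggests looking for a connection between the two failures by counting directions.

\begin{question}\label{q}
In how many directions can Gabor phase retrieval be unstable, or ambiguous on a lattice, at an arbitrary signal? How much phase information restores Lipschitz stability in $L^2$?
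\end{question}

We answer this question up to constants depending only on the dimension. Our contributions are as follows.

\begin{enumerate}
\item \emph{One value per cube gives Lipschitz stability at every signal.} Tile $\R^{2d}$ by cubes $Q$ of side $r\ge1$. For every $f\in L^2(\R^d)$ there are points $\gamma_Q\in Q$ such that, for all $g\in L^2(\R^d)$,
\[
 \|f-g\|_2\le \e^{Cr^2}\Big(\big\||\G f|-|\G g|\big\|_2+\Big(\sum_Q|\G f(\gamma_Q)-\G g(\gamma_Q)|^2\Big)^{1/2}\Big).
\]
The constant does not depend on $f$. At least half of the points of each cube can serve as $\gamma_Q$, and the magnitudes may be sampled at step $c/r$ (Theorem~\ref{thm:main}).

\item \emph{A lattice misses only a small fraction of the phases.} The magnitudes on a fine lattice $a\Z^{2d}$, together with the phases on a suitable subset of relative density $O(a^{4d})$, determine $f$ uniquely and stably (Corollary~\ref{cor:lattice}).

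\item \emph{Sampling and stability obey a single sharp law.} The number of directions with condition number above $\kappa$ is at most of order $\max\{(\log\kappa)^{-d},a^{2d}\}$ per unit volume, and this order is attained (Theorem~\ref{thm:count}). In this count, sampling at step $a$ costs as much as rejecting condition numbers above $\e^{1/a^2}$.

\item \emph{Further consequences hold uniformly in the signal.} We bound the metric entropy of the set of signals compatible with noisy magnitudes, and the number of small Dirichlet eigenvalues of the weighted Laplacian. The upper bound on the number of directions extends to all windows that are a polynomial times the Gaussian (Section~\ref{sec:directions}).
\end{enumerate}

The obstacle to a signal-independent estimate is that $\G f$ can vary arbitrarily fast, relative to its own size, inside one cube. Our proof uses no local property of $\G f$ at all. A perturbation that preserves the modulus takes its value at $z$ on a circle through the origin, so any three such perturbations are concyclic with zero. This is expressed by the vanishing of a determinant in which $f$ does not appear, and analytic continuation of that determinant gives the estimate.

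\section{Preliminaries and main concepts}

Throughout, $C$ and $c$ denote large and small positive constants which depend only on $d$ and may change from line to line. Numbered constants stay fixed within a proof.

\subsection{The Bargmann transform}

We identify $(x,\omega)\in\R^{2d}$ with $z=x-\ii\omega\in\C^d$. The Bargmann transform $\B$ is unitary from $L^2(\R^d)$ onto the Fock space of entire functions in $L^2(\C^d,\e^{-\pi|z|^2}\mathrm dz)$, and
\[
 \G f(z)=\e^{-\pi\ii x\cdot\omega}\,\B f(z)\,\e^{-\pi|z|^2/2},
\]
see \cite[Section 3.4]{Gr}. In particular, $\|\G f\|_2=\|f\|_2$. For $q\in\C^d$, the entire function $\B_qf(z):=\B f(q+z)\e^{-\pi z\cdot\bar q-\pi|q|^2/2}$ depends linearly on $f$ and satisfies
\begin{equation}\label{eq:shift}
 |\B_qf(z)|=|\G f(q+z)|\,\e^{\pi|z|^2/2}.
\end{equation}
The mean value property of $\B_qf$ gives
\begin{equation}\label{eq:mean}
 |\G f(q)|\le C\|\G f\|_{L^2(B(q,1))}.
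\end{equation}

\subsection{Sampling measures and cubes}

The next definition covers continuous and sampled data at once.

\begin{definition}
A locally finite Borel measure $\nu$ on $\C^d\simeq\R^{2d}$ is \emph{$a$-dense} if $\nu(z+[0,a)^{2d})\ge a^{2d}$ for all $z$.
\end{definition}

Lebesgue measure $\nu_0$ is $a$-dense for every $a>0$. The measure $\nu_a:=a^{2d}\sum_{\lambda\in a\Z^{2d}}\delta_\lambda$ is $a$-dense, and so is its analogue for any discrete set meeting all of the cubes above. A ball $B$ of radius $\varrho$ contains a cube of side $\varrho/\sqrt d$. Hence an $a$-dense measure satisfies
\begin{equation}\label{eq:ball}
 \nu(B)\ge\big(\varrho/(2\sqrt d)\big)^{2d}\qquad\text{if }\varrho\ge\sqrt d\,a.
\end{equation}

Let $\mathcal Q_r$ be the family of cubes $q+[-r/2,r/2)^{2d}$ with $q\in r\Z^{2d}$. For $\Omega\subseteq\C^d$, let $k(\Omega,r)$ be the number of these cubes that meet $\Omega$. Finally, we put
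\[
 K_s:=\{z\in\C^d:|\operatorname{Re}z_j|,|\operatorname{Im}z_j|\le s\text{ for all }j\},\qquad A:=24d.
\]

\section{One value controls a holomorphic perturbation}

\subsection{Two lower bounds for holomorphic functions}

The first lemma is a propagation of smallness estimate. Inequalities of this kind are classical, and a related one for polynomials is used in \cite{DGLT}. We include a direct proof.

\begin{lemma}\label{lem:prop}
Let $N\ge1$ and let $\Phi$ be holomorphic near $K_{2A}\times K_{2A}$, with $|\Phi|\le1$ on this set and $\max_{K_1\times K_1}|\Phi|\ge\e^{-N}$. Then $|\Phi(z,\bar z)|\ge\e^{-CN}$ on a ball of radius $c/N\le1$ whose center has norm less than $A/2$. Moreover, if $\nu$ is $b$-dense with $bN$ sufficiently small (depending on $d$), then
\[
 \|\Phi(z,\bar z)\|_{L^2(K_A,\nu)}\ge\e^{-CN}.
\]
\end{lemma}

\begin{proof}
Let $n=2d$, so that $A=12n$, and let $D_s\subset\C^n$ be the set of points all of whose real and imaginary parts are at most $s$ in modulus. For $\xi=(\xi',\xi'')\in\C^d\times\C^d$, put $F(\xi):=\Phi(\xi'+\ii\xi'',\xi'-\ii\xi'')$. Then $|F|\le1$ on $D_A$ and $\max_{D_1}|F|\ge\e^{-N}$. The real points $\xi$ correspond to the pairs $(z,\bar z)$. Writing $\xi_j=s_j+\ii t_j$, define
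\[
 p(\xi):=\sum_{j=1}^n\big(s_j^2-t_j^2+2A|t_j|\big),\qquad \mu:=\max_{D_A}|F|\e^{-Np}.
\]
As $p\le n(1+2A)$ on $D_1$, we have $\mu\ge\e^{-26n^2N}$.

In each variable $\xi_j$, the function $|F|\e^{-Np}$ is the modulus of a holomorphic function on the upper half of the square, and likewise on the lower half. Apply the maximum principle to one variable after the other. We find that $\mu$ is attained at a point $\xi^0$ each of whose coordinates is real or lies on the boundary of the square. Every summand of $p$ is at least $s_j^2+A|t_j|$, so it is non-negative, and it is at least $A^2$ on that boundary. Since $|F|\le1$, we have $p(\xi^0)\le26n^2<A^2/4$. Therefore $\xi^0$ is real and $|\xi^0|<A/2$.

The function $\Psi(\xi):=F(\xi)\exp(-N\sum_j\xi_j^2)$ satisfies $|\Psi(\xi^0)|=\mu$, and $|\Psi|\le\mu\e^{2An}$ on the polydisc of radius $1/N$ around $\xi^0$. By Cauchy's estimates, $|\Psi|\ge\mu/2$ within distance $c/N$ of $\xi^0$. At real points $|F|\ge|\Psi|$, which proves the first claim. The second follows from \eqref{eq:ball}.
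\end{proof}

\begin{lemma}\label{lem:prod}
Let $N\ge1$ and let $g_1,g_2$ be holomorphic near $K_{2A}$, with $|g_i|\le1$ on $K_{2A}$ and $\max_{K_1}|g_i|\ge\e^{-N}$. Then
\begin{equation}\label{eq:log}
 \int_{K_1}\log\frac1{|g_i|}\,\mathrm dz\le CN.
\end{equation}
Moreover, for a suitable $C$, the set of interior points of $K_1$ at which $|g_1g_2|\ge\e^{-CN}$ has at least half the volume of $K_1$ and contains a ball of radius $c/N$.
\end{lemma}

\begin{proof}
Choose $z_i\in K_1$ with $|g_i(z_i)|\ge\e^{-N}$. The ball $B=B(z_i,2\sqrt{2d})$ satisfies $K_1\subset\overline B\subset K_{2A}$. By subharmonicity, the mean of $\log(1/|g_i|)\ge0$ over $B$ is at most $N$. This gives \eqref{eq:log}, and Markov's inequality gives the claim on the volume. By \eqref{eq:log}, we also have $|g_1g_2|\ge\e^{-CN}$ at some point of $K_{1/A}$. Lemma~\ref{lem:prop}, applied to $\Phi(z,w)=(g_1g_2)(z/A)$, then provides the ball.
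\end{proof}

\subsection{Four points on a circle}

The following lemma is a quantitative form of the classical determinant test for concyclic points. The bound is uniform in $u$ and allows the three numbers $t_i$ to have very different sizes.

\begin{lemma}\label{lem:circle}
Let $u,t_1,t_2,t_3\in\C$ and $0<M_i\le M_0$, with $|t_i|\le M_i$. Put $\epsilon_i:=\big||u+t_i|-|u|\big|$ and
\[
 v_i:=\frac1{M_i}\big(|t_i|^2/M_0,\ t_i,\ \bar t_i\big)^{\mathsf T}.
\]
Then $|\det(v_1,v_2,v_3)|\le100\sum_{i=1}^3\epsilon_i/M_i$.
\end{lemma}

\begin{proof}
Let $t_i'$ be a point nearest to $t_i$ on the circle $\{t:|u+t|=|u|\}$. Then $|t_i-t_i'|=\epsilon_i\le|t_i|$, so $|t_i'|\le2M_i$. Define $v_i'$ like $v_i$, with $t_i'$ in place of $t_i$. The identity $|t_i'|^2+\bar ut_i'+u\bar t_i'=0$ shows that $\det(v_1',v_2',v_3')=0$. Furthermore, $|v_i|,|v_i'|\le5$ and $|v_i-v_i'|\le4\epsilon_i/M_i$. Replace the columns one at a time and use Hadamard's inequality.
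\end{proof}

\subsection{The local estimate}

For $h$ holomorphic near $K_{2A}$, write $M(h):=\max_{K_{2A}}|h|$. We stress that the function $u$ below is arbitrary.

\begin{proposition}\label{prop:local}
Let $N\ge1$, let $\nu$ be $b$-dense with $b\le c/N$, and let $u\in L^2(K_A,\nu)$. There is a Borel set $E$ in the interior of $K_1$, which has at least half the volume of $K_1$ and meets $\operatorname{supp}\nu$, with the following property. For all $\gamma\in E$ and all $h$ holomorphic near $K_{2A}$,
\begin{equation}\label{eq:local}
 \max_{K_1}|h|\le\e^{CN}\Big(\big\||u+h|-|u|\big\|_{L^2(K_A,\nu)}+|h(\gamma)|\Big)+\e^{-N}M(h).
\end{equation}
\end{proposition}

\begin{proof}
We write $\|\cdot\|$ for the norm of $L^2(K_A,\nu)$ and put $\epsilon(h):=\||u+h|-|u|\|$. Lemmas~\ref{lem:prop} and \ref{lem:prod} will be applied with parameters that are constant multiples of $N$, and we take $c$ small enough for all of these applications. The constants $C_1,\dots,C_4$ below do not depend on the constant $C_*$, which is chosen last. Let
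\[
 \T:=\Big\{h:\ \max_{K_1}|h|>\e^{-N}M(h),\quad\epsilon(h)\le\e^{-C_*N}M(h)\Big\}.
\]
For $h\notin\T$, inequality \eqref{eq:local} holds with $C=C_*$ for any $\gamma$. So we may assume that $\T\ne\emptyset$, and it suffices to find $E$ such that
\begin{equation}\label{eq:goal}
 |h(\gamma)|\ge\e^{-CN}M(h),\qquad h\in\T,\ \gamma\in E.
\end{equation}

\emph{Step 1: a largest element.} Let $h\in\T$. Lemma~\ref{lem:prop} gives $\|h\|\ge\e^{-C_1N}M(h)$. If $C_*\ge C_1+1$, then $\epsilon(h)\le\|h\|/2$. Since $\|h\|\le\epsilon(h)+2\|u\|$, the function $M$ is bounded on $\T$. Choose $h_1\in\T$ such that $M_0:=2M(h_1)\ge\sup_\T M$. For elements $h_i\in\T$, we write
\[
 M_i:=M(h_i),\qquad g_i:=h_i/M_i,\qquad m_i:=M_i/M_0\le1.
\]
Let $C_2$ be the constant in the second assertion of Lemma~\ref{lem:prod}. The sets provided by that lemma meet $\operatorname{supp}\nu$, by \eqref{eq:ball}.

\emph{Step 2: a second element.} Suppose that $\max_{K_1}|h-h_1|\le\frac12\e^{-C_2N}M_1$ for all $h\in\T$. Let $E$ be the set given by Lemma~\ref{lem:prod} for the pair $g_1,1$. On $E$, every $h\in\T$ satisfies $|h|\ge\frac12\e^{-C_2N}M_1\ge\frac14\e^{-C_2N}M(h)$, and \eqref{eq:goal} holds. We may therefore assume that there is $h_2\in\T$ with
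\begin{equation}\label{eq:second}
 \max_{K_1}|m_1g_1-m_2g_2|>\tfrac14\e^{-C_2N}.
\end{equation}
Let $E$ be the set given by Lemma~\ref{lem:prod} for the pair $g_1,g_2$, so that $|g_1g_2|\ge\e^{-C_2N}$ on $E$.

\emph{Step 3: the determinant.} Let $h_3\in\T$ be arbitrary. Put $g_i^*(w):=\overline{g_i(\bar w)}$ and
\[
 \Phi(z,w):=\det\begin{pmatrix}
 m_1g_1(z)g_1^*(w)&m_2g_2(z)g_2^*(w)&m_3g_3(z)g_3^*(w)\\
 g_1(z)&g_2(z)&g_3(z)\\
 g_1^*(w)&g_2^*(w)&g_3^*(w)\end{pmatrix}.
\]
This function is holomorphic and bounded by $6$ on $K_{2A}\times K_{2A}$. For $w=\bar z$ it is the determinant of Lemma~\ref{lem:circle}, with $t_i=h_i(z)$ and with $u(z)$ in the role of $u$. Hence
\begin{equation}\label{eq:small}
 \|\Phi(z,\bar z)\|\le100\sum_{i=1}^3\epsilon(h_i)/M_i\le300\,\e^{-C_*N}.
\end{equation}
On the other hand, expansion along the last column gives
\begin{equation}\label{eq:expand}
 \Big|\Phi(z,w)-(g_1g_2)(z)\,\big(g_3^*\,(m_1g_1^*-m_2g_2^*)\big)(w)\Big|\le4|g_3(z)|.
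\end{equation}
By \eqref{eq:second} and Lemma~\ref{lem:prod}, applied to $g_3$ and $(m_1g_1-m_2g_2)/2$, there is $w\in K_1$ with $|g_3^*(m_1g_1^*-m_2g_2^*)|(w)\ge\e^{-C_3N}$.

Suppose now that $|g_3(\gamma)|<\frac18\e^{-(C_2+C_3)N}$ for some $\gamma\in E$. Then \eqref{eq:expand} yields $|\Phi(\gamma,w)|\ge\frac12\e^{-(C_2+C_3)N}$. By Lemma~\ref{lem:prop} applied to $\Phi/6$, we get $\|\Phi(z,\bar z)\|\ge\e^{-C_4N}$. For $C_*:=\max\{C_1+1,C_4+6\}$, this contradicts \eqref{eq:small}. Thus \eqref{eq:goal} holds.
\end{proof}

\section{On the stability of Gabor phase retrieval at every signal}

\subsection{Answering Question~\ref{q}}

We now apply Proposition~\ref{prop:local} on each cube and add up the results. For $\Omega=\C^d$ and $\nu=\nu_0$, the following is the inequality announced in the introduction.

\begin{theorem}[Main result]\label{thm:main}
There are $C,c>0$, depending only on $d$, such that the following holds. Let $r\ge1$, let $\nu$ be $a$-dense with $ar\le c$, and let $f\in L^2(\R^d)$. Then every $Q\in\mathcal Q_r$ contains a Borel set $E_Q$, which has at least half the volume of $Q$ and meets $\operatorname{supp}\nu$, such that
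\begin{multline}\label{eq:main}
 \|f-g\|_2\le\e^{Cr^2}\bigg(\big\||\G f|-|\G g|\big\|_{L^2(\nu)}+\Big(\sum_{Q\cap\Omega\ne\emptyset}|\G(f-g)(\gamma_Q)|^2\Big)^{1/2}\bigg)\\
 +2\|\G(f-g)\|_{L^2(\C^d\setminus\Omega)}
\end{multline}
for every choice of points $\gamma_Q\in E_Q$, every measurable $\Omega\subseteq\C^d$ and every $g\in L^2(\R^d)$.
\end{theorem}

\begin{proof}
Let $Q$ have center $q$, and put $\rho:=r/2$ and $Q^*:=q+\rho K_{2A+3}$. No point lies in more than $m:=(2A+4)^{2d}$ of the cubes $Q^*$. Define
\[
 u(z):=\B_qf(\rho z),\qquad \tilde\nu(S):=\rho^{-2d}\nu(q+\rho S).
\]
The measure $\tilde\nu$ is $(2a/r)$-dense. Let $N:=C_0r^2$, with $C_0\ge1$ to be chosen. If $c$ is small in terms of $C_0$, then Proposition~\ref{prop:local} applies to $u$ and $\tilde\nu$. It gives a set $E$, and we put $E_Q:=q+\rho E$.

Given $g$, let $v:=g-f$, $\Delta:=|\G g|-|\G f|$ and $h(z):=\B_qv(\rho z)$. By \eqref{eq:shift} and \eqref{eq:mean}, there is $C_1$, independent of $C_0$, such that
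\begin{align*}
 \|\G v\|_{L^2(Q)}&\le r^d\max_{K_1}|h|, &
 \big\||u+h|-|u|\big\|_{L^2(K_A,\tilde\nu)}&\le\e^{C_1r^2}\|\Delta\|_{L^2(Q^*,\nu)},\\
 M(h)&\le\e^{C_1r^2}\|\G v\|_{L^2(Q^*)}, &
 |h((\gamma_Q-q)/\rho)|&\le\e^{C_1r^2}|\G v(\gamma_Q)|.
\end{align*}
Choose $C_0$ such that $r^d\e^{(C_1-C_0)r^2}\le1/(2\sqrt m)$ for all $r\ge1$. Then \eqref{eq:local} gives
\[
 \|\G v\|_{L^2(Q)}\le\e^{Cr^2}\Big(\|\Delta\|_{L^2(Q^*,\nu)}+|\G v(\gamma_Q)|\Big)+\frac1{2\sqrt m}\|\G v\|_{L^2(Q^*)}.
\]
Taking the $\ell^2$ norm over the cubes that meet $\Omega$, we obtain
\[
 \|\G v\|_{L^2(\Omega)}\le\e^{Cr^2}\bigg(\sqrt m\,\|\Delta\|_{L^2(\nu)}+\Big(\sum_{Q\cap\Omega\ne\emptyset}|\G v(\gamma_Q)|^2\Big)^{1/2}\bigg)+\frac12\|v\|_2.
\]
Since $\|v\|_2\le\|\G v\|_{L^2(\Omega)}+\|\G v\|_{L^2(\C^d\setminus\Omega)}$, the last term can be absorbed.
\end{proof}

On a lattice, the points $\gamma_Q$ can be taken among the samples. The only additional information is then one phase per cube.

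\begin{corollary}\label{cor:lattice}
Let $0<a\le c$ and $f\in L^2(\R^d)$. There is a set $\Gamma\subset a\Z^{2d}$, with exactly one point in each cube of $\mathcal Q_{c/a}$, such that
\[
 \|f-g\|_2\le\e^{C/a^2}\Big(\big\||\G f|-|\G g|\big\|_{\ell^2(a\Z^{2d})}+\|\G f-\G g\|_{\ell^2(\Gamma)}\Big),\qquad g\in L^2(\R^d).
\]
In particular, the magnitudes of $\G f$ on $a\Z^{2d}$ and its phases on $\Gamma$ determine $f$.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:main} with $\nu=\nu_a$, $r=c/a$, $\Omega=\C^d$ and $\gamma_Q\in E_Q\cap a\Z^{2d}$.
\end{proof}

\subsection{Discussion of Theorem~\ref{thm:main}}

\begin{enumerate}
\item The sets $E_Q$ depend on $f$, and we do not claim that one choice of points serves all signals. The points can nevertheless be chosen without knowing $f$. Let $\Omega$ be bounded and draw $\ell$ independent uniform points in each cube meeting $\Omega$. For each $f$, inequality \eqref{eq:main}, with the sum extended over all these points, holds for all $g$ with probability at least $1-2^{-\ell}k(\Omega,r)$.

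\item The theorem can be read as a multi-component stability result in the spirit of \cite{ADGY,GR19}. Here the components are replaced by a fixed grid, and neither the norm nor the constant depends on the signal.

\item Theorem~\ref{thm:count} below shows that $\e^{Cr^2}$ cannot be replaced by $\e^{o(r^2)}$, and that $c$ cannot be arbitrarily large in the condition $ar\le c$. We do not determine the best values of $C$ and $c$. Nor do we characterize the signals that are stable without any additional information.
\end{enumerate}

\section{Directions of instability}\label{sec:directions}

\subsection{Counting the directions}

A signal can have infinitely many distant components, so we count directions inside a region $\Omega$ of the time-frequency plane.

\begin{definition}
The \emph{number of directions of instability} $n(f,\Omega,\nu,\kappa)$ is the least real codimension of a real subspace $V\subseteq L^2(\R^d)$ such that
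\begin{equation}\label{eq:def}
 \|v\|_2\le\kappa\Big(\big\||\G(f+v)|-|\G f|\big\|_{L^2(\nu)}+\|\G v\|_{L^2(\C^d\setminus\Omega)}\Big),\qquad v\in V.
\end{equation}
\end{definition}

Note that \eqref{eq:def} concerns the full nonlinear problem: $v$ need not be small.

\begin{theorem}\label{thm:count}
Let $\kappa\ge C$, $R\ge C\sqrt{\log\kappa}$ and $0\le a\le c$. Then
\[
 c\max\big\{(\log\kappa)^{-d},a^{2d}\big\}\le\sup_{f\in L^2(\R^d)}\frac{n(f,K_R,\nu_a,\kappa)}{R^{2d}}\le C\max\big\{(\log\kappa)^{-d},a^{2d}\big\}.
\]
\end{theorem}

The lower bound uses familiar examples: well-separated Gaussians \cite{AG21}, and sums of Gaussians over the adjoint lattice, as in the counterexamples of \cite{AW,GL,ABSW}.

\begin{proof}
For the upper bound, let $r:=c_1\min\{\sqrt{\log\kappa},1/a\}$, where $1/0:=\infty$ and $c_1$ is small. Under our assumptions $1\le r\le R$, and Theorem~\ref{thm:main} applies with $\e^{Cr^2}\le\kappa$. Let $V$ consist of all $v$ with $\G v(\gamma_Q)=0$ for the cubes meeting $K_R$. Then \eqref{eq:def} holds, and the real codimension of $V$ is at most $2k(K_R,r)\le C(R/r)^{2d}$.

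For the lower bound, define $\varphi_\mu$ by $\B\varphi_\mu(z)=\e^{\pi z\cdot\bar\mu-\pi|\mu|^2/2}$. Then $|\G\varphi_\mu(z)|=|\langle\varphi_\mu,\varphi_z\rangle|=\e^{-\pi|z-\mu|^2/2}$. Let $s$ be large and put $S:=s\Z^{2d}\cap K_{R/2}$, so that $\#S\ge(R/2s)^{2d}$. With coefficients $b_\mu\in[1,2]$, set
\[
 f:=\sum_{\mu\in S}b_\mu\varphi_\mu,\qquad v_t:=\ii\sum_{\mu\in S}t_\mu b_\mu\varphi_\mu,\qquad t\in\R^S.
\]
The Gram matrix of the $\varphi_\mu$ is diagonally dominant, and $\|v_t\|_2\ge|t|/2$ for large $s$. By the Cauchy--Schwarz inequality, the function $U(z):=\sum_\mu|t_\mu|\e^{-\pi|z-\mu|^2/6}$ has norm at most $C|t|$ in both $L^2(\nu_0)$ and $L^2(\nu_a)$. Outside $K_R$ we have $|\G v_t|\le2\e^{-\pi R^2/24}U$. Our assumption on $R$ thus gives $\|\G v_t\|_{L^2(\C^d\setminus K_R)}\le|t|/(8\kappa)$. We claim that, for two choices of $s$,
\begin{equation}\label{eq:claim}
 \limsup_{\tau\downarrow0}\frac1\tau\big\||\G(f+\tau v_t)|-|\G f|\big\|_{L^2(\nu_a)}\le\frac{|t|}{8\kappa}.
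\end{equation}
Given this, \eqref{eq:def} fails for $v=\tau v_t$ whenever $t\ne0$ and $\tau$ is small. A subspace of codimension less than $\#S$ contains some $v_t$ with $t\neq0$. Hence $n(f,K_R,\nu_a,\kappa)\ge(R/2s)^{2d}$.

First, take $s=C\sqrt{\log\kappa}$. Let $\mu(z)$ be a point of $S$ nearest to $z$. For $\mu\ne\mu(z)$ we have $|z-\mu|\ge\max\{s/2,|z-\mu(z)|\}$, and so
\[
 |\G v_t(z)-\ii t_{\mu(z)}\G f(z)|\le2\sum_{\mu\ne\mu(z)}\big(|t_\mu|+|t_{\mu(z)}|\big)\e^{-\pi|z-\mu|^2/2}\le C\e^{-\pi s^2/24}U(z).
\]
Since $0\le|1+\ii x|-1\le x^2/2$ for real $x$, it follows that
\[
 \big||\G(f+\tau v_t)|-|\G f|\big|\le\tfrac12\tau^2|t|^2|\G f|+C\tau\e^{-\pi s^2/24}U.
\]
This proves \eqref{eq:claim}.

Secondly, if $a>0$, take $s=1/a$. For $z\in a\Z^{2d}$ and $\mu\in S$ we have $\operatorname{Im}(z\cdot\bar\mu)\in\Z$. Thus $\B f$ is real and $\B v_t$ is purely imaginary on $a\Z^{2d}$. Choosing $(b_\mu)$ outside countably many hyperplanes, we may assume that $\B f$ has no zeros on this lattice. There, $|\G(f+\tau v_t)|^2=|\G f|^2+\tau^2|\G v_t|^2$. The quotient $(|\G(f+\tau v_t)|-|\G f|)/\tau$ therefore tends to zero pointwise, and it is dominated by $|\G v_t|$. So the limit in \eqref{eq:claim} is zero.
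\end{proof}

\subsection{The set of signals compatible with noisy magnitudes}

The next consequence involves no phase information. It says that the solutions of a noisy problem form, up to resolution $5\kappa\delta$, a set with at most two real parameters per cube.

\begin{corollary}\label{cor:entropy}
Let $\Omega$ be bounded and measurable, $r\ge1$, $\kappa=\e^{Cr^2}$ and $k=k(\Omega,r)$. For every $y\in L^2(\C^d)$ and $\delta>0$, the set
\[
 \big\{g\in L^2(\R^d):\ \||\G g|-y\|_2\le\delta,\ \ \|\G g\|_{L^2(\C^d\setminus\Omega)}\le\delta\big\}
\]
can be covered by at most $\big(C(1+\|y\|_2/\delta)\big)^{2k}$ balls of radius $5\kappa\delta$.
\end{corollary}

\begin{proof}
It suffices to bound the size of a finite subset $P$ whose points have mutual distances greater than $5\kappa\delta$. Draw one uniform point $\gamma_Q$ in each of the $k$ cubes, independently. For each $f\in P$, all these points lie in the sets $E_Q$ belonging to $f$ with probability at least $2^{-k}$. Hence one choice of points works for a subset $P'$ with $\#P'\ge2^{-k}\#P$.

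Put $Lg:=(\G g(\gamma_Q))_Q\in\C^k$. For distinct $f,g\in P'$, inequality \eqref{eq:main} gives $5\kappa\delta<\kappa(4\delta+|Lf-Lg|)$, so $|Lf-Lg|>\delta$. By \eqref{eq:mean}, $|Lg|\le C\|g\|_2\le C(\|y\|_2+\delta)$. Comparing volumes in $\C^k$ finishes the proof.
\end{proof}

\subsection{Small eigenvalues of the weighted Laplacian}

The picture in \cite[Section 5]{ABSW} relies on the weighted Laplacian having few small eigenvalues. With Dirichlet boundary conditions, this is true for every signal. For $f\ne0$ and a bounded open set $\Omega$, let
\[
 \lambda_j(f,\Omega):=\inf_W\ \max_{0\ne\chi\in W}\frac{\int|\nabla\chi|^2|\G f|^2\,\mathrm dz}{\int\chi^2|\G f|^2\,\mathrm dz},
\]
where $W$ runs through the $j$-dimensional subspaces of $C_c^\infty(\Omega;\R)$.

\begin{corollary}\label{cor:laplace}
For all $f\ne0$ and $r\ge1$, we have $\lambda_{2k(\Omega,r)+1}(f,\Omega)\ge\e^{-Cr^2}$.
\end{corollary}

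\begin{proof}
We use H\"ormander's estimate \cite{Ho}: in $L^2(\C^d,\e^{-\pi|z|^2}\mathrm dz)$, the squared distance from a function $w\in C_c^\infty$ to the Fock space is at most $\pi^{-1}\sum_j\|\partial w/\partial\bar z_j\|^2$. In this proof, $\|\cdot\|$ is the norm of that space.

For real $\chi\in C_c^\infty(\Omega)$, let $\B v$ be the orthogonal projection of $\ii\chi\B f$ onto the Fock space. Then
\[
 \|\B v-\ii\chi\B f\|^2\le\epsilon^2:=\frac1{4\pi}\int|\nabla\chi|^2|\G f|^2\,\mathrm dz.
\]
In particular, $\|\G v\|_{L^2(\C^d\setminus\Omega)}\le\epsilon$. The map $\chi\mapsto v$ is real-linear. So any space $W$ of dimension $2k(\Omega,r)+1$ contains $\chi\ne0$ with $\G v(\gamma_Q)=0$ for all cubes meeting $\Omega$. Moreover,
\[
 \big||\B(f+\tau v)|-|\B f|\big|\le\tau|\B v-\ii\chi\B f|+\tfrac12\tau^2\chi^2|\B f|.
\]
Apply \eqref{eq:main} with $\nu=\nu_0$ and $g=f+\tau v$, divide by $\tau$ and let $\tau\downarrow0$. This gives $\|v\|_2\le(\e^{Cr^2}+2)\epsilon$, and hence $\|\chi\B f\|\le(\e^{Cr^2}+3)\epsilon$.
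\end{proof}

\subsection{Other windows}

Finally, the bound on the number of directions extends to the windows considered in \cite{DGLT}, which include all Hermite functions. In this subsection, constants may depend on the window.

\begin{theorem}\label{thm:windows}
Let $\psi$ be the product of $\varphi$ and a non-zero polynomial. Let $r\ge1$, let $\nu$ be $a$-dense with $ar\le c$, and let $\Omega$ be bounded and measurable. For every $f\in L^2(\R^d)$ there is a subspace $V$ of codimension at most $Ck(\Omega,r)$ such that
\[
 \|v\|_2\le\e^{Cr^2}\big\||\mathcal V_\psi(f+v)|-|\mathcal V_\psi f|\big\|_{L^2(\nu)}+2\|\G v\|_{L^2(\C^d\setminus\Omega)},\qquad v\in V.
\]
\end{theorem}

\begin{proof}
Expand $\psi$ in Hermite functions. The formula for Hermite windows in \cite{Ab} gives a non-zero polynomial $P$ with $|\mathcal V_\psi v(z)|=|P(\partial_z-\pi\bar z)\B v(z)|\e^{-\pi|z|^2/2}$. With $q$ and $\rho$ as in the proof of Theorem~\ref{thm:main}, put
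\[
 h(z,w):=\big(P(\partial-\pi\rho w)\B_qv\big)(\rho z).
\]
Then $|h(z,\bar z)|=|\mathcal V_\psi v(q+\rho z)|\e^{\pi\rho^2|z|^2/2}$. The function $h$ is entire, and it is a polynomial in $w$ of degree at most $\deg P$. Let $J$ be the dimension of the space of such polynomials.

We first adapt Proposition~\ref{prop:local} to all functions of this kind. Maxima are now taken over $K_1\times K_1$ and $K_{2A}\times K_{2A}$, and $\epsilon(h)$ is the norm of $|u(z)+h(z,\bar z)|-|u(z)|$. We claim that there are $\gamma_1,\dots,\gamma_J\in K_1$ such that no $h\in\T$ satisfies $h(\gamma_j,\cdot)\equiv0$ for all $j$.

Step 1 is unchanged, and \eqref{eq:log} holds on $K_1\times K_1$ with the same proof. In the first case of Step 2, every $h\in\T$ is non-zero at a point $(\gamma_1,w_1)$ where $|g_1|\ge\e^{-C_2N}$, and the claim follows. In the second case, define $\Phi$ as in Step 3, with $g_i(z,w)$ in place of $g_i(z)$ and $g_i^*(z,w):=\overline{g_i(\bar w,\bar z)}$ in place of $g_i^*(w)$. Then \eqref{eq:small} still holds, and \eqref{eq:expand} becomes
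\[
 |\Phi-\Pi g_3^*|\le4|g_3|,\qquad \Pi:=g_1g_2(m_1g_1^*-m_2g_2^*).
\]
By \eqref{eq:log}, the mean of $\log|\Pi|$ over $K_1\times K_1$ is at least $-CN$. The interpolation determinant $\det(\bar\gamma_j^\alpha)_{j\le J,\,|\alpha|\le\deg P}$ is a fixed non-zero polynomial, so the logarithm of its modulus is integrable on $K_1^J$. By averaging, there are points $(\gamma_j,w_j)\in K_1\times K_1$ such that this determinant and all the numbers $\Pi(\gamma_j,w_j)$ have modulus at least $\e^{-CN}$.

Let $h_3\in\T$. Interpolation in the second variable shows that $\max_{z\in K_1}|g_3(z,\bar\gamma_j)|\ge\e^{-CN}$ for some $j$. By Lemma~\ref{lem:prod}, there is then $w\in K_1$ with $|\Pi g_3^*|(\gamma_j,w)\ge\e^{-CN}$. If $g_3(\gamma_j,\cdot)\equiv0$, then $|\Phi(\gamma_j,w)|\ge\e^{-CN}$. For large $C_*$, this contradicts \eqref{eq:small} by Lemma~\ref{lem:prop}. The claim is proved.

Now let $u(z):=(P(\partial-\pi\rho\bar z)\B_qf)(\rho z)$. Define $V$ by the conditions $h(\gamma_j,\cdot)\equiv0$, which are at most $J^2$ complex linear conditions on $v$ for each cube meeting $\Omega$. For $v\in V$ we have $h\notin\T$, that is,
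\[
 \max_{K_1\times K_1}|h|\le\e^{CN}\epsilon(h)+\e^{-N}M(h).
\]
The coefficient of a suitable monomial $w^\alpha$ of top degree in $h$ is a non-zero constant times $\rho^{|\alpha|}\B_qv(\rho z)$. Hence $\|\G v\|_{L^2(Q)}\le Cr^d\max_{K_1\times K_1}|h|$. Cauchy's estimates and \eqref{eq:mean} give $M(h)\le\e^{Cr^2}\|\G v\|_{L^2(Q^*)}$. We conclude by choosing $N=C_0r^2$ and summing over the cubes, as in the proof of Theorem~\ref{thm:main}.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Ab} L.~D. Abreu, Sampling and interpolation in Bargmann--Fock spaces of polyanalytic functions, \emph{Appl. Comput. Harmon. Anal.} 29 (2010), 287--302.
\bibitem{ABSW} R. Alaifari, F. Bartolucci, S. Steinerberger, M. Wellershoff, On the connection between uniqueness from samples and stability in Gabor phase retrieval, arXiv:2205.07013.
\bibitem{ADGY} R. Alaifari, I. Daubechies, P. Grohs, R. Yin, Stable phase retrieval in infinite dimensions, \emph{Found. Comput. Math.} 19 (2019), 869--900.
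\bibitem{AG17} R. Alaifari, P. Grohs, Phase retrieval in the general setting of continuous frames for Banach spaces, \emph{SIAM J. Math. Anal.} 49 (2017), 1895--1911.
\bibitem{AG21} R. Alaifari, P. Grohs, Gabor phase retrieval is severely ill-posed, \emph{Appl. Comput. Harmon. Anal.} 50 (2021), 401--419.
\bibitem{APTW} R. Alaifari, B. Pineau, M.~A. Taylor, M. Wellershoff, Cheeger's constant for the Gabor transform and ripples, arXiv:2512.18058.
\bibitem{AW} R. Alaifari, M. Wellershoff, Phase retrieval from sampled Gabor transform magnitudes: counterexamples, \emph{J. Fourier Anal. Appl.} 28, article 9.
\bibitem{BDPRT} S. Bertolini, J. de Dios Pont, B. Pineau, J.~P.~G. Ramos, M.~A. Taylor, $L^2$-stability for STFT phase retrieval, arXiv:2605.20527.
\bibitem{CCD} J. Cahill, P.~G. Casazza, I. Daubechies, Phase retrieval in infinite-dimensional Hilbert spaces, \emph{Trans. Amer. Math. Soc. Ser. B} 3 (2016), 63--76.
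\bibitem{DGLT} J. de Dios Pont, J. Greilhuber, L. Liehr, M.~A. Taylor, Phase retrieval from a uniformly discrete point set, arXiv:2609.28341.
\bibitem{FG} H. F\"uhr, M. Getter, Cheeger bounds for stable phase retrieval in reproducing kernel Hilbert spaces, arXiv:2512.24169.
\bibitem{Gr} K. Gr\"ochenig, \emph{Foundations of Time-Frequency Analysis}, Birkh\"auser, Boston, 2001.
\bibitem{GL} P. Grohs, L. Liehr, On foundational discretization barriers in STFT phase retrieval, \emph{J. Fourier Anal. Appl.} 28 (2022), article 39.
\bibitem{GR19} P. Grohs, M. Rathmair, Stable Gabor phase retrieval and spectral clustering, \emph{Comm. Pure Appl. Math.} 72 (2019), 981--1043.
\bibitem{GR22} P. Grohs, M. Rathmair, Stable Gabor phase retrieval for multivariate functions, arXiv:1903.01104.
\bibitem{GRL2} P. Grohs, M. Rathmair, $L^2$-stability analysis for Gabor phase retrieval, arXiv:2108.06154.
\bibitem{Ho} L. H\"ormander, $L^2$ estimates and existence theorems for the $\bar\partial$ operator, \emph{Acta Math.} 113 (1965), 89--152.
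\bibitem{JR} P. Jaming, M. Rathmair, Gabor phase retrieval via semidefinite programming, arXiv:2310.11214.
\end{thebibliography}

\end{document}
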